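# Polar Codes for the Deletion Channel: Strong Polarization Without Weak Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tal, Pfister, Fazeli, and Vardy showed that polar codes with guard bands achieve the information rate of any regular hidden-Markov input on the deletion channel. This paper gives a short, self-contained proof of their theorem, for the same code and decoder and with the same bounds on complexity and error probability. The original proof first establishes polarization within each block, where the channel has memory. We show that this step can be dropped. The later polarization stages act on independent blocks, and they polarize all sources at a common speed. Hence the earlier stages need only conserve information, which they do because they are invertible.

## I. Introduction

The binary deletion channel removes each input symbol independently with probability $\delta$, and does not tell the receiver which symbols are missing. Dobrushin [2] proved a coding theorem for it in 1967. The first efficient scheme achieving its capacity is due to Tal, Pfister, Fazeli, and Vardy [1]. They cut a polar codeword into blocks and separate the blocks by runs of zeros, called guard bands.

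The proof in [1] has two polarization phases. The first shows weak polarization inside a block, using a submartingale of entropies conditioned on hidden states, Mrs. Gerber's lemma, and a mixing argument. The second upgrades this to strong polarization by means of a bootstrapping lemma from other work. Pfister and Tal [3] follow the same plan for channels that also insert and flip symbols. Arava and Tal [4] modify the scheme to obtain a smaller error probability at a higher decoding cost.

Rubinstein [5] and Pernice, Li, and Wootters [6] approach capacity with concatenated codes instead. The construction in [6] has exponentially small error probability at any fixed gap to capacity. Its analysis takes two substantial theorems as inputs: Dobrushin's theorem for the inner code, and the synchronization-string codes of [7] for the outer code. These works concern different codes and do not analyze the polar scheme.

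In this paper, we reprove the main theorem of [1] without using any coding theorem or polarization theorem. Apart from elementary probability and entropy identities, we need only Hoeffding's inequality and Fekete's lemma.

**Theorem 1** ([1, Theorem 1]). *Let a deletion probability $\delta$, a regular hidden-Markov input process, and $\nu\in(0,1/3]$ be given. As the blocklength $\Lambda$ grows, the rate of the scheme of Section VI tends to the mutual information rate $\mathcal I$ between the input process and the channel output. Encoding takes $O(\Lambda\log\Lambda)$ operations and decoding takes $O(\Lambda^{1+3\nu})$. For every $\nu'\in(0,\nu)$, the error probability is at most $2^{-\Lambda^{\nu'}}$ once $\Lambda$ is large enough.*

The conventions are those of [1]: the message is uniform, the information set is given in advance, and arithmetic operations have unit cost. The weak polarization theorem of [1] is a separate result, which we neither use nor reprove.

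The main simplification is as follows. Transform each block separately, and collect the $j$th transformed bit of every block. These bits, each with its own side information, are i.i.d. We know nothing about their law, and it changes with the blocklength. This does not matter, because i.i.d. sources polarize *uniformly* in their law. The chain rule then gives the rate.

This use of the chain rule is the principle of multilevel coding [8], [9]. Its closest precedent is the work of Guruswami, Nakkiran, and Sudan [10] on hidden-Markov sources and additive noise, where polarization is likewise required only across blocks. Position-by-position polar coding across DNA strands with deletions appears in [11]. Uniform bounds on the speed of polarization are due to Guruswami and Xia [12] and to Hassani, Alishahi, and Urbanke [13]. Our contribution is to show that this viewpoint applies to the unmodified scheme of [1], and to supply short proofs of the remaining steps. In particular, one potential function handles both ends of polarization, and two events suffice to analyze the guard bands.

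Section II fixes notation. Section III describes the trellis and bounds its cost, and Section IV treats information rates. Section V proves uniform polarization. Section VI defines the scheme and proves Theorem 1.

## II. Background

### A. Notation

Logarithms are to base 2. We write $\odot$ for concatenation, $|\mathbf x|$ for length, and $x_1^i=(x_1,\dots,x_i)$. For a binary word $\mathbf x$ of even length, let
$$\mathbf x^{[0]}=(x_1\oplus x_2,\,x_3\oplus x_4,\dots),\qquad \mathbf x^{[1]}=(x_2,x_4,\dots).$$
The Arıkan transform [14] of a word of length $N=2^n$ is given by $\mathcal A(\mathbf x)=\mathbf x$ if $N=1$, and otherwise by
$$\mathcal A(\mathbf x)=\mathcal A(\mathbf x^{[0]})\odot\mathcal A(\mathbf x^{[1]}).\tag{1}$$
It is a bijection, and both it and its inverse take $O(N\log N)$ operations.

To *trim* a word $\mathbf y$ is to remove its leading and trailing zeros. The result is denoted $\mathbf y^*$.

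### B. Input distribution

A regular hidden-Markov process is specified by a finite state set $\mathcal S$ and probabilities $P(s',x\mid s)$ of moving from state $s$ to state $s'$ while emitting the bit $x$. The state chain is irreducible and aperiodic, and it starts from its stationary distribution $\pi$.

Let $N_0=2^{n_0}\ge2$, $\Phi=2^{n_1}$, and $N=N_0\Phi=2^n$. In the *block model*,
$$\mathbf X=\mathbf X(1)\odot\cdots\odot\mathbf X(\Phi),\qquad \mathbf U=\mathcal A(\mathbf X),$$
where the blocks $\mathbf X(\phi)$ are independent length-$N_0$ samples of the process. We denote by $\mathbf Y(\phi)$ the part of $\mathbf X(\phi)$ that survives the channel. The list of trimmed outputs is
$$\mathsf Y^*=(\mathbf Y^*(1),\dots,\mathbf Y^*(\Phi)).$$

### C. Pairs and their parameters

A *pair* $(X;Y)$ consists of a random bit $X$ and finite-valued side information $Y$. Its Bhattacharyya and total variation parameters are
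$$Z(X|Y)=2\sum_y\sqrt{P_{X,Y}(0,y)P_{X,Y}(1,y)},\qquad K(X|Y)=\sum_y|P_{X,Y}(0,y)-P_{X,Y}(1,y)|.$$
Let $(X';Y')$ be an independent copy. The *minus* pair is $(X\oplus X';Y,Y')$ and the *plus* pair is $(X';X\oplus X',Y,Y')$. Superscripts $-$ and $+$ denote their parameters. The next lemma is standard (see [14]–[16]), and is proved in the Appendix.

**Lemma 2.** *Every pair satisfies the following.*

(a) *$Z+K\ge1$ and $Z^2+K^2\le1$. The most likely value of $X$ given $Y$ is wrong with probability at most $Z/2$.*

(b) *$1-K\le H(X|Y)\le 2Z$.*

(c) *$Z^+=Z^2$, $\;Z^-\le Z(2-Z)$, and $1-(Z^-)^2\le(1-Z^2)^2$.*

## III. Trellis Representation and Decoding

The following lemma is the trellis decoder of [1], which builds on [17], [18], written in terms of matrices.

**Lemma 3.** *In the block model, let $\mathsf y^*$ be a list of $\Phi$ trimmed words, each of length at most $N_0$. Suppose $u_1,\dots,u_N$ are chosen one at a time. The probabilities*
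$$\Pr(U_1^{i-1}=u_1^{i-1},\ U_i=b,\ \mathsf Y^*=\mathsf y^*),\qquad b\in\{0,1\},\tag{2}$$
*can be supplied before each $u_i$ is chosen, at total cost $O(NN_0^3+N\log N)$. If the condition on $\mathsf Y^*$ is omitted, the cost is $O(N\log N)$.*

*Proof.* Consider one block, with trimmed output $\mathbf y^*$ of length $\mu$. Define an automaton on $\{0,\dots,\mu\}$ that moves from $k$ to $k+1$ on reading $y^*_{k+1}$, and that stays at $k\in\{0,\mu\}$ on reading $0$. It has no other moves. It is deterministic, since $\mathbf y^*$ is empty or starts with $1$. The words leading from $0$ to $\mu$ are exactly those that trim to $\mathbf y^*$.

Let $Q(x)$ be the automaton's 0/1 transition matrix on symbol $x$, and let $P(x)$ be the matrix with $(s,s')$ entry $P(s',x\mid s)$. Put
$$T(x)=P(x)\otimes\big(\delta\,\mathrm{Id}+(1-\delta)Q(x)\big).$$
Summing over state sequences and deletion patterns shows that the block has input $\mathbf x$ and trimmed output $\mathbf y^*$ with probability
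$$(\pi\otimes e_0^{\mathsf T})\,T(x_1)\cdots T(x_{N_0})\,(\mathbf 1\otimes e_\mu),$$
where the $e_k$ are unit column vectors. Absorb the two outer vectors into the first and last factors, and multiply over the blocks. This gives
$$\Pr(\mathbf X=\mathbf x,\mathsf Y^*=\mathsf y^*)=T_1(x_1)\cdots T_N(x_N).$$

Now recurse as in (1). First form the half-length list
$$T_j^{[0]}(z)=\sum_b T_{2j-1}(z\oplus b)\,T_{2j}(b).$$
By distributivity, its product is the previous product summed over all $\mathbf x$ with a given $\mathbf x^{[0]}$. A recursive call on this list chooses the first half of $\mathbf u$, and so fixes $\mathbf x^{[0]}=\mathbf z$. Then recurse on
$$T_j^{[1]}(b)=T_{2j-1}(z_j\oplus b)\,T_{2j}(b),$$
whose product is the previous one restricted to $\mathbf x^{[0]}=\mathbf z$, as a function of $\mathbf x^{[1]}$. By induction, the two scalars at the $i$th leaf are those in (2).

Each depth of the recursion uses $O(N)$ matrix products. At depth $t\ge n_0$, the matrices are scalars. At depth $t<n_0$, a matrix has $O(N_0)$ rows and covers $2^t$ symbols of one block. Each symbol advances the automaton by at most one, so each row has $O(2^t)$ nonzero entries, and a product costs $O(N_04^t)$. Summing over $t$ gives the first bound. For the second, use $P(x)$ in place of $T(x)$, so that all matrices have bounded size. ∎

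## IV. Information Rates

Let $\mathbf X$ be $L$ consecutive symbols of the input process, let $\mathbf Y$ be the channel output, and put $I_L=I(\mathbf X;\mathbf Y)$.

**Lemma 4.** *The limit $\mathcal I=\lim_L I_L/L$ exists, and $I(\mathbf X;\mathbf Y^*)/L\to\mathcal I$.*

*Proof.* Let $\mathbf X'$ be the next $L'$ symbols, with output $\mathbf Y'$. By data processing, independence of the deletions, and stationarity,
$$I_{L+L'}\le I(\mathbf X,\mathbf X';\mathbf Y,\mathbf Y')=H(\mathbf Y,\mathbf Y')-H(\mathbf Y|\mathbf X)-H(\mathbf Y'|\mathbf X')\le I_L+I_{L'}.$$
Fekete's lemma says that $I_L/L$ converges for any nonnegative subadditive sequence. Next, $\mathbf Y$ is determined by $\mathbf Y^*$ and two integers in $\{0,\dots,L\}$. Hence $I_L-2\log(L+1)\le I(\mathbf X;\mathbf Y^*)\le I_L$. ∎

## V. Uniform Polarization

Take $M=2^m$ independent copies $(X_\phi;Y_\phi)$ of a pair, and let $\mathbf U=\mathcal A(X_1^M)$. We call $(U_k;U_1^{k-1},Y_1^M)$, for $1\le k\le M$, the *synthetic pairs*.

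By (1), the first half of them are the synthetic pairs of $M/2$ copies of the minus pair. Knowing the first half of $\mathbf U$ is the same as knowing $(X_1^M)^{[0]}$, so the second half are those of $M/2$ copies of the plus pair. Thus a uniformly chosen synthetic pair is obtained by applying $m$ transforms, each selected by a fair coin.

We track the single quantity
$$R=2Z(1-Z^2),$$
which lies in $[0,4/5]$. By Lemma 2(a),
$$R\ge 2ZK^2\ge\min(Z,K)^3.\tag{3}$$

**Lemma 5.** *There is an absolute constant $\lambda<1$ such that $\frac12(\sqrt{R^+}+\sqrt{R^-})\le\lambda\sqrt R$. Moreover, both of $R^+,R^-$ are at most $2R$, and one of them is at most $2R^2$.*

*Proof.* By Lemma 2(c), $R^+=aR$ and $R^-\le bR$, where $a=Z(1+Z^2)$ and $b=(2-Z)(1-Z^2)$. Expanding,
$$a+b=2-2Z^2(1-Z)\in[1,2],\qquad ab=\tfrac R2\big(2-Z(1-Z)^2\big)\le R.$$
Hence $(\sqrt a+\sqrt b)^2\le2+2\sqrt{4/5}<4$, which gives $\lambda$. Also $\max(a,b)\in[1/2,2]$, and so $\min(a,b)\le2R$. ∎

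The next lemma is a uniform version of the theorem of Arıkan and Telatar [19]. We use geometric decay of a potential, as in [12], [13], and then absorb the factor 2 into the exponent, as in [20].

**Lemma 6.** *For each $\beta\in(0,1/2)$ there is a sequence $\eta_m\to0$, depending only on $\beta$, with the following property. For every pair, all but a fraction $\eta_m$ of its $M=2^m$ synthetic pairs satisfy $\min(Z,K)<2^{-M^\beta}$.*

*Proof.* Let $R_t$ be the value of $R$ after $t$ random transforms. Put $D_t=2$ if the next coin selects the transform with the smaller $R$ (plus, in a tie), and $D_t=1$ otherwise. Given the past, $D_t$ is uniform on $\{1,2\}$, so the $D_t$ are i.i.d. By Lemma 5,
$$E\sqrt{R_t}\le\lambda^t,\qquad R_{t+1}\le2R_t^{D_t}.$$

Fix $\epsilon\in(0,1/3)$ with $\frac12\log\big((1-\epsilon)(2-\epsilon)\big)>\beta$, and let $k=\lceil\sqrt m\,\rceil$. By Markov's inequality and the union bound,
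$$\Pr\big(R_t>2^{-1/\epsilon}\text{ for some }t\ge k\big)\le\frac{2^{1/(2\epsilon)}\lambda^k}{1-\lambda}.\tag{4}$$
Outside this event, $R_k\le2^{-3}$ and $R_{t+1}\le R_t^{D_t-\epsilon}$ for all $t\ge k$. Therefore
$$R_m\le2^{-3\Pi},\qquad\text{where }\ \Pi=\prod_{t=k}^{m-1}(D_t-\epsilon),$$
and (3) gives $\min(Z,K)\le2^{-\Pi}$.

Now $\log\Pi$ is a sum of $m-k$ i.i.d. terms with mean greater than $\beta$. By the weak law of large numbers, $\Pr(\Pi\le2^{\beta m})\to0$. Let $\eta_m$ be this probability plus the right side of (4). Neither term depends on the pair. ∎

## VI. Strong Polarization

### A. The coding scheme

The scheme and its parameters are those of [1]. Given $0<\nu'<\nu\le1/3$ and $N=2^n$, set
$$n_0=\lfloor\nu n\rfloor,\qquad \nu''=\frac{\nu+\nu'}2,\qquad \xi=\frac{1-\nu''/\nu}4,\qquad \tau=\frac{2^{-N^{\nu''}}}{3N}.$$
The information set is defined through the block model:
$$\mathcal J=\big\{i:\ Z(U_i|U_1^{i-1},\mathsf Y^*)<\tau\ \text{ and }\ K(U_i|U_1^{i-1})<\tau\big\}.$$

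Encoding follows Honda and Yamamoto [21]. Let
$$p_i(u_1^{i-1})=\Pr(U_i=0\mid U_1^{i-1}=u_1^{i-1}),$$
taken to be $1/2$ when undefined. The encoder and decoder share independent uniform numbers $r_i\in[0,1]$ for $i\notin\mathcal J$. If $i\in\mathcal J$, then $u_i$ is the next message bit. Otherwise, $u_i=0$ exactly when $r_i<p_i(u_1^{i-1})$. The encoder transmits $g(\mathcal A^{-1}(\mathbf u))$, where $g$ inserts the guard bands defined below.

The decoder first splits the received word into $\Phi$ trimmed pieces, also as defined below, and gives up if a piece is longer than $N_0$. It then treats the pieces as $\mathsf Y^*$ and decides $\hat u_1,\dots,\hat u_N$ in order. For $i\in\mathcal J$, it picks the bit maximizing (2), given its earlier decisions. For $i\notin\mathcal J$, it applies the encoder's rule to those decisions.

### B. Guard bands

If $|\mathbf x|=N_0$, then $g(\mathbf x)=\mathbf x$. If $|\mathbf x|=2^t>N_0$ and $\mathbf x$ has halves $\mathbf x_{\mathrm I},\mathbf x_{\mathrm{II}}$, then
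$$g(\mathbf x)=g(\mathbf x_{\mathrm I})\odot0^{\ell_t}\odot g(\mathbf x_{\mathrm{II}}),\qquad \ell_t=\lfloor2^{(1-\xi)(t-1)}\rfloor.\tag{5}$$
At every level of this recursion,
$$1\le\frac{|g(\mathbf x)|}{|\mathbf x|}\le1+\sum_{t>n_0}2^{-\xi(t-1)},$$
and the right side tends to 1 as $n\to\infty$. Thus $\Lambda/N\to1$. We take $n$ large enough that $|g(\mathbf x)|\le2|\mathbf x|$ at every level.

To split the received word, the decoder trims it, cuts it in the middle (rounding down), and trims both parts. It repeats this on each part, to depth $n_1=n-n_0$.

**Lemma 7.** *Assume that $\delta<1$ and that the input process is not almost surely all-zero. Transmit $g(\mathbf X)$, with $\mathbf X$ drawn from the block model. For some constant $c>0$ and all large $n$, the splitting fails to return $\mathsf Y^*$ with probability at most $4\Phi\exp(-cN_0^{1-2\xi})$.*

*Proof.* Let $w=\lfloor(1-\delta)\ell_{n_0+1}/2\rfloor\le N_0$. For each guard band, denote by $\mathbf Y_{\mathrm I},\mathbf Y_\triangle,\mathbf Y_{\mathrm{II}}$ the outputs of the three parts of (5). Consider two events.

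- **(A)** Every block has a surviving 1 among its first $w$ symbols, and one among its last $w$ symbols.
- **(B)** Every guard band satisfies $|\mathbf Y_\triangle|-\big||\mathbf Y_{\mathrm I}|-|\mathbf Y_{\mathrm{II}}|\big|\ge(1-\delta)\ell_t/2$, where $\ell_t$ is its length.

Suppose both hold, and consider a step that is handed $(\mathbf Y_{\mathrm I}\odot\mathbf Y_\triangle\odot\mathbf Y_{\mathrm{II}})^*$. By (A), this word is $\mathbf Y'_{\mathrm I}\odot\mathbf Y_\triangle\odot\mathbf Y'_{\mathrm{II}}$, where $\mathbf Y_{\mathrm I}$ has lost fewer than $w$ leading zeros and $\mathbf Y_{\mathrm{II}}$ fewer than $w$ trailing zeros. By (B),
$$\big||\mathbf Y'_{\mathrm I}|-|\mathbf Y'_{\mathrm{II}}|\big|\le\big||\mathbf Y_{\mathrm I}|-|\mathbf Y_{\mathrm{II}}|\big|+w\le|\mathbf Y_\triangle|.$$
So half the total length lies between the integers $|\mathbf Y'_{\mathrm I}|$ and $|\mathbf Y'_{\mathrm I}|+|\mathbf Y_\triangle|$, and so does its floor. The cut therefore falls inside the all-zero word $\mathbf Y_\triangle$ or at one of its ends, and the trimmed parts are $\mathbf Y_{\mathrm I}^*$ and $\mathbf Y_{\mathrm{II}}^*$. By induction, the splitting returns $\mathsf Y^*$.

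We next bound the probability that (A) fails. Some state can emit a 1, and every state reaches it within $|\mathcal S|-1$ steps with positive probability. Hence there is a constant $q>0$ such that, given any past, $|\mathcal S|$ consecutive symbols of a block contain a surviving 1 with probability at least $q$. Each of the $2\Phi$ conditions in (A) thus fails with probability at most $(1-q)^{\lfloor w/|\mathcal S|\rfloor}$, and $w$ is of order $N_0^{1-\xi}$.

For (B), recall Hoeffding's inequality [22]: a sum of at most $L$ independent terms, each confined to an interval of length 1, falls $s$ or more below its mean with probability at most $e^{-2s^2/L}$. Both of $|\mathbf Y_\triangle|\pm(|\mathbf Y_{\mathrm I}|-|\mathbf Y_{\mathrm{II}}|)$ are such sums, with $L=2^{t+1}$ and mean $(1-\delta)\ell_t$. Since $\ell_t\ge2^{(1-\xi)(t-1)}/2$ and $t>n_0$, each of the $\Phi-1$ conditions in (B) fails with probability at most
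$$2\exp\!\Big(-\frac{(1-\delta)^2\ell_t^2}{2^{t+2}}\Big)\le2\exp\!\Big(-\frac{(1-\delta)^2}{32}N_0^{1-2\xi}\Big).$$
The union bound completes the proof. ∎

### C. Proof of Theorem 1

We treat the rate, the error probability, and the complexity in turn.

**Sub-claim 1.** *The rate $|\mathcal J|/\Lambda$ tends to $\mathcal I$.*

Let $\mathbf V(\phi)=\mathcal A(\mathbf X(\phi))$ and $\mathbf V_j=(V_j(1),\dots,V_j(\Phi))$. The first $n_0$ levels of (1) never combine symbols from different blocks, so
$$\mathbf U=\mathcal A(\mathbf V_1)\odot\cdots\odot\mathcal A(\mathbf V_{N_0}).$$
For $i=(j-1)\Phi+k$ with $1\le k\le\Phi$, knowing $U_1^{i-1}$ is the same as knowing $\mathbf V_1,\dots,\mathbf V_{j-1}$ and the first $k-1$ bits of $\mathcal A(\mathbf V_j)$. Hence $(U_i;U_1^{i-1},\mathsf Y^*)$ is the $k$th synthetic pair of the i.i.d. pairs
$$\big(V_j(\phi);\ V_1^{j-1}(\phi),\mathbf Y^*(\phi)\big),\qquad \phi=1,\dots,\Phi.$$
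The same holds with the channel outputs omitted.

Since $\nu''<1/3$, we can fix $\beta\in(3\nu''/2,\,1/2)$. As $\Phi\ge N^{2/3}$, we have $2^{-\Phi^\beta}\le\tau$ for large $n$. Apply Lemma 6 for each $j$, with and without the outputs. For all but $2\eta_{n_1}N$ indices $i$, both $(U_i;U_1^{i-1},\mathsf Y^*)$ and $(U_i;U_1^{i-1})$ then satisfy $\min(Z,K)<\tau$.

For such an index, we use Lemma 2(b) to estimate
$$\Delta_i=H(U_i|U_1^{i-1})-H(U_i|U_1^{i-1},\mathsf Y^*).$$
If $i\in\mathcal J$, then $\Delta_i\ge1-3\tau$. If $i\notin\mathcal J$, then either $Z(U_i|U_1^{i-1})<\tau$ or $K(U_i|U_1^{i-1},\mathsf Y^*)<\tau$, and in both cases $\Delta_i\le2\tau$.

Every $\Delta_i$ lies in $[0,1]$. By the chain rule, their sum is $I(\mathbf U;\mathsf Y^*)=\Phi\,I(\mathbf X(1);\mathbf Y^*(1))$. Therefore
$$\left|\frac{|\mathcal J|}N-\frac{I(\mathbf X(1);\mathbf Y^*(1))}{N_0}\right|\le3\tau+2\eta_{n_1}\longrightarrow0.$$
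The sub-claim follows from Lemma 4 and $\Lambda/N\to1$.

**Sub-claim 2.** *For large $n$, the error probability is at most $2^{-\Lambda^{\nu'}}$.*

If $\delta=1$ or the input is almost surely all-zero, then $\mathsf Y^*$ is constant. In that case $\mathcal J$ is empty, because $Z+K\ge1$, and there is no message to decode. So we may assume that Lemma 7 applies.

Let $\mathcal E$ be the event that the splitting fails, or that for some $i\in\mathcal J$ the decision computed from the true $u_1^{i-1}$ and the true trimmed outputs differs from $u_i$. This event depends only on $\mathbf u$ and the deletion pattern. Outside it, the decoder is correct, by induction on $i$. If $\mathbf u$ were drawn from the block model, Lemmas 7 and 2(a) would give
$$\Pr(\mathcal E)\le4\Phi\exp(-cN_0^{1-2\xi})+N\tau/2.$$

To compare the encoder with the block model, draw independent uniform $r_i$ for $i\in\mathcal J$ as well. Generate the message bit at $i\in\mathcal J$ by setting it to 0 when $r_i<1/2$. Generate $\mathbf U$ by setting $U_i=0$ when $r_i<p_i(U_1^{i-1})$, for every $i$. Both words then have their correct laws.

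The two words can first differ at $i$ only if $i\in\mathcal J$ and $r_i$ lies between $1/2$ and $p_i(U_1^{i-1})$. This has probability
$$E\big|p_i(U_1^{i-1})-\tfrac12\big|=\tfrac12K(U_i|U_1^{i-1})<\tau/2.$$
Using the same deletion pattern for both words, we see that the actual error probability is at most
$$4\Phi\exp(-cN_0^{1-2\xi})+N\tau.$$
Here $N\tau=\frac13\,2^{-N^{\nu''}}$, while $N_0>N^\nu/2$ and $\nu(1-2\xi)=(\nu+\nu'')/2>\nu''$. So for large $n$ the sum is at most $2^{-N^{\nu''}}$. This is at most $2^{-\Lambda^{\nu'}}$ for large $n$, since $\Lambda\le2N$ and $\nu'<\nu''$.

**Sub-claim 3.** *Encoding costs $O(\Lambda\log\Lambda)$ and decoding costs $O(\Lambda^{1+3\nu})$.*

By Lemma 3, either party computes all the $p_i$ in $O(N\log N)$ operations. Inverting $\mathcal A$, inserting the guard bands, and splitting each cost $O(\Lambda\log\Lambda)$. The decoder also needs (2), which costs $O(NN_0^3+N\log N)$, and $N_0\le N^\nu$.

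Finally, the parameters $\xi$ and $\tau$ depend on $\nu'$, as they do in [1]. To obtain one family of codes that serves all $\nu'<\nu$, take a sequence $\nu'_k\uparrow\nu$. Pass to the $k$th scheme only once $n$ is so large that, from then on, this scheme has $\Lambda\le2N$, has rate within $1/k$ of $\mathcal I$, and satisfies Sub-claim 2. The constants in Sub-claim 3 do not depend on $\nu'$, so the resulting family has all the stated properties. ∎

## Appendix: Conditional Bhattacharyya and Total Variation

*Proof of Lemma 2.* Let $p=\Pr(X=0\mid Y)$, $d=|2p-1|$, and $\zeta=2\sqrt{p(1-p)}$. Then $K=Ed$, $Z=E\zeta$, and $d^2+\zeta^2=1$.

(a) We have $d+\zeta\ge1$, so $K+Z\ge1$. Jensen's inequality gives $K^2+Z^2\le1$. The error probability is $E\min(p,1-p)=(1-K)/2\le Z/2$.

(b) Let $h$ be the binary entropy function. Concavity of $h$ gives $h(p)\ge2\min(p,1-p)=1-d$. Concavity of the logarithm gives
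$$h(p)\le2\log\big(\sqrt p+\sqrt{1-p}\big)=\log(1+\zeta)\le2\zeta.$$
Now take expectations.

(c) Directly from the definition,
$$Z^+=2\sum_{u,y,y'}\sqrt{P_{X,Y}(u,y)P_{X,Y}(0,y')\,P_{X,Y}(u\oplus1,y)P_{X,Y}(1,y')}=Z^2.$$
For the minus pair, $d$ is replaced by $dd'$, where primes refer to the independent copy. Hence $Z^-=Ef(\zeta,\zeta')$, where
$$f(a,b)=\sqrt{1-(1-a^2)(1-b^2)}.$$
This symmetric function is the Euclidean norm of $(a\sqrt{1-b^2},\,b)$, so it is convex in each argument. Applying Jensen's inequality in each argument gives $Z^-\ge f(Z,Z)$, that is, $1-(Z^-)^2\le(1-Z^2)^2$. Convexity also gives
$$f(a,b)\le(1-a)f(0,b)+af(1,b)=a+b-ab,$$
and so $Z^-\le2Z-Z^2$. ∎
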